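\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\net}{\widehat{\mathrm{DoF}}{}^{\star}}
\newcommand{\Nfd}{N_{\rm fd}}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\by}[2]{\overset{(#1)}{#2}}

\begin{document}

\title{The Optimal Net DoF of the MISO Broadcast Channel: How Much Feedback Is Worth Its Cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Channel state feedback raises the degrees of freedom (DoF) of the $K$-user multi-input single-output (MISO) broadcast channel, but it also uses DoF of its own. Xu, Andrews and Jafar called the difference the net DoF and computed it for three particular schemes, given a coherence time $N$ and a feedback delay $\Nfd$. This paper bounds the net DoF of all codes and all channel quantizers. Let $\eta_K=1+\frac12+\dots+\frac1K$ and $D_K=K/\eta_K$. For every $K$, if $N-\Nfd\ge K\eta_K$, the optimal net DoF is exactly $K-[(K-D_K)\Nfd+K(K-1)]/N$. If the feedback is completely stale, the optimum is $\frac43-\frac{2}{3N}$ for $K=2$ and $N\ge5$. With per-block quantizers it is $\frac{18}{11}-\frac{21}{11N}$ for $K=3$ and $N\ge25$. The three-user value requires a new scheme, which has the DoF of the Maddah-Ali--Tse scheme but needs less feedback. For stale feedback, $K\ge4$ and large $N$, the loss due to feedback is determined within a factor $2\eta_K$. Finally, assuming the Kakeya maximal inequality, whose proof was recently announced, the net DoF is at most $N+\frac12$ for any number of users.
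\end{abstract}

\section{Introduction}

A transmitter with $K$ antennas can serve $K$ single-antenna users at once, provided that it knows their channels. With perfect channel state information at the transmitter (CSIT), the MISO broadcast channel has $K$ DoF. With none it has one. In practice CSIT comes over a feedback link, which is slow and consumes resources. We ask how large the DoF can be once those resources have been paid for.

\subsection{Background and Motivation}

Feedback can be used in two ways. While a report still describes the channel, zero-forcing (ZF) achieves $K$ DoF with $(K-1)\log P$ bits per user at signal-to-noise ratio $P$ \cite{Jindal}. After the channel has changed, the scheme of Maddah-Ali and Tse (MAT) still achieves $D_K$ DoF \cite{MAT}. Xu, Andrews and Jafar \cite{XAJ} subtracted the prelog of the feedback rate from the DoF. They then found which of single-user transmission, MAT and ZF has the largest \emph{net DoF} at each coherence time.

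Later work lengthened this list. Lejosne, Slock and Yuan-Wu combined MAT with ZF \cite{LSY1}, optimized the number of users \cite{LSY2}, and evaluated in \cite{LSY3} the space-time scheme of Lee and Heath \cite{LH}. Kobayashi and Caire added the cost of training \cite{KC}. These net DoF results all concern particular schemes.

Converses are known when the form of the CSIT is prescribed. It may be perfect, delayed or absent for given fractions of the time \cite{TJSP,RHC}. It may be an estimate with a Gaussian error \cite{CYE,CE,KGZE}, or leave a bounded channel density in each slot \cite{DJ}. Such results do not bound the net DoF, because a receiver with a budget of bits need not report in any of these forms. It could describe only a phase, or fine digits without the coarse ones, or a function of several fading blocks. We know of no earlier converse for the net DoF.

\subsection{Summary of Main Result}

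Our main result is such a converse. It is tight in the following cases.
\begin{itemize}
\item For every $K$ and $N-\Nfd\ge K\eta_K$, it is optimal to report every channel in full and to use each report for both ZF and MAT (Theorem~\ref{thm:K}).
\item For $K=2$, stale feedback and $N\ge5$, the value found in \cite{XAJ} is optimal (Theorem~\ref{thm:2}).
\item For $K=3$, stale feedback and $N\ge25$, MAT is not optimal. Its overhead is $\frac{30}{11N}$ in \cite{XAJ}, and $\frac{27}{11N}$ if idle antennas are not reported. A new scheme needs only $\frac{21}{11N}$, and no scheme with per-block quantizers has a larger net DoF (Theorem~\ref{thm:3}).
\end{itemize}

The proofs give a receiver a \emph{twin}, whose channel is drawn afresh among those that produce the same feedback. The transmitter cannot tell the two apart, so anything it arranges for one also holds for the other. With little feedback their channels are far apart, and together they act as an additional receive antenna. This device combines the statistically equivalent receivers of \cite{TJSP} with the conditional copies of Zhang and Yeung \cite{ZY}. We also use the chain of enhanced receivers from \cite{MAT,CYE} and round the signals as in \cite{DJ}.

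We do not obtain the optimum for all parameters. For stale feedback and $K\ge4$, the bounds on the feedback penalty differ by a factor of up to $2\eta_K$ (Theorem~\ref{thm:stale}). The exact value also remains open for $0<N-\Nfd<K\eta_K$, and for stale feedback with short blocks. When there are many more users than slots in a block, Theorem~\ref{thm:kakeya} gives a bound of the right order if $\Nfd\le N/2$. It is the only result here that depends on the Kakeya maximal inequality.

\section{System Model}

The transmitter has $K$ antennas and serves $K\ge2$ single-antenna receivers. Time is divided into blocks $b=1,\dots,n$ of $N$ slots. In block $b$, receiver $i$ observes
\[
y_{i,b}=h_{i,b}^T X_b+z_{i,b},\qquad X_b\in\mathbb{C}^{K\times N}.
\]
The channels $h_{i,b}$ are i.i.d.\ $\mathcal{CN}(0,I_K)$, the noise entries are i.i.d.\ $\mathcal{CN}(0,1)$, and the average power per slot is at most $P$. The messages $W_1,\dots,W_K$ are independent and uniform. The input is an arbitrary function of the messages and of the feedback received so far. Logarithms are to base two.

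In each slot, each receiver feeds back a predetermined number of bits, possibly zero. These bits are arbitrary functions of its own channel vectors up to the present block, and they reach the transmitter $\Nfd$ slots later. Let $U_i$ denote all the bits of receiver $i$. The feedback is \emph{blockwise} if $U_i$ consists of one report per block, the $b$th depending on $h_{i,b}$ alone. The quantizer may vary with $i$, $b$ and $P$. The feedback in \cite{XAJ} and in all our schemes is blockwise.

As in \cite{XAJ}, a receiver knows its own channel and learns the other reports at no cost, training is free, and received signals are not fed back. Our converses hold even if the receivers know all the channels.

Put $\ell=(N-\Nfd)^+$. The first $N-\ell$ slots of a block form its \emph{stale part}, and the last $\ell$ slots form its \emph{current part}. The feedback is \emph{completely stale} if $\ell=0$.

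Suppose that the sum rate $R(P)$ is achievable, with error probability vanishing as $n\to\infty$, using a total of $F(P)$ feedback bits per slot. Define
\[
\DoF=\lim_{P\to\infty}\frac{R(P)}{\log P},\qquad
\FB=\lim_{P\to\infty}\frac{F(P)}{\log P},\qquad
\net(K)=\sup\,(\DoF-\FB),
\]
where the supremum is over all schemes.

\section{Background}

This section collects the known achievable values with which the converses will be compared.

\subsection{Multiplexing Gain with Outdated CSIT}

\begin{theorem}[\cite{MAT}]\label{thm:MAT}
With exact but completely stale CSIT, the optimal DoF is $D_K=K/\eta_K$.
\end{theorem}

The MAT scheme is linear and has $K$ phases. Phase $j$ takes a fraction $1/(j\eta_K)$ of the time and uses $K-j+1$ antennas. Each of its slots is meant for $j$ users. The later phases depend only on the channels of the other $K-j$ users in that slot (see also \cite{RHC}).

\subsection{Linear Schemes with Finite-Rate Feedback}

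The next lemma is a general form of the quantization analysis in \cite{Jindal,XAJ}.

\begin{lemma}\label{lem:quant}
Consider a linear scheme on finitely many slots whose coefficients are rational functions of reported channel directions. Suppose that, without noise and for almost all channels, each receiver can solve for its symbols. If each reported direction in $\mathbb{C}^m$ is quantized with $(m-1+o(1))\log P$ bits, then each symbol carries one DoF.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:quant}.
\end{IEEEproof}

We run $N$ copies of a scheme in the $N$ slots of each block, so that they share their reports. Interleaving many such groups allows any fixed feedback delay.

\subsection{Net DoF of the Known Schemes}

The best net DoF values found in \cite{XAJ} for MAT and for ZF are, respectively,
\begin{equation}\label{eq:xaj}
D_K-\frac{K(K-1)(\eta_K-1)}{\eta_K N}
\qquad\text{and}\qquad
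\frac{K(\ell-K+1)}{N}.
\end{equation}
If only the active antennas are reported, a block in phase $j$ of MAT costs $(K-j)^2\log P$ bits. Hence
\begin{equation}\label{eq:mat}
\net(K)\ge D_K-\frac{c_K}{N},\qquad
c_K=\frac1{\eta_K}\sum_{j=1}^{K-1}\frac{(K-j)^2}{j}\le (K-1)^2 .
\end{equation}
The MAT-ZF scheme \cite{LSY1,LSY3} reports every channel in full. It runs ZF in the current parts and MAT in the stale parts, which gives
\begin{equation}\label{eq:matzf}
\net(K)\ge D_K+\frac{(K-D_K)\ell-K(K-1)}{N}.
\end{equation}

\section{Main Results}

We treat two users, then three, and then any number. The three-user case needs a new scheme and a sharper converse than the general one.

\subsection{Two User Case}

\begin{theorem}\label{thm:2}
For two users,
\[
\net(2)=\begin{cases}
\dfrac43+\dfrac{2(\ell-3)}{3N}, & \ell\ge3,\\[8pt]
\dfrac43-\dfrac{2}{3N}, & \ell=0\text{ and }N\ge5.
\end{cases}
\]
\end{theorem}
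\begin{IEEEproof}
Put $K=2$ in Theorems~\ref{thm:K} and~\ref{thm:stale} below.
\end{IEEEproof}

The condition $\ell\ge3$ cannot be relaxed when $\Nfd\ge1$. To see this, use the variant of MAT in which one slot carries the sum of the two users' symbol pairs and two single-antenna slots complete the decoding \cite{MAT,TJSP}. Put the first kind of slot in the stale parts of fully reported blocks, with ZF in the current parts. Put the second kind in blocks without feedback. The net DoF is
\[
\frac{4\Nfd+2\ell-2}{3\Nfd+\ell}=\frac43+\frac{2(\ell-3)}{3(3\Nfd+\ell)},
\]
which exceeds \eqref{eq:matzf} for $\ell=1,2$.

\subsection{Three User Case}

MAT uses all three antennas for more than half of the time, and those blocks have the most expensive reports. The following scheme uses three antennas for only $2/11$ of the time. It delivers $36$ symbols in $22$ slots. We omit the noise and write $h_i$ for the channel of user $i$ on the active antennas.

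\emph{Phase one: Creating zero-sum demands (4 slots).} In each slot, send $x=u_1+u_2+u_3$, where $u_i\in\mathbb{C}^3$ holds three new symbols for user $i$. All users report. Let $a_1,a_2,a_3$ be the columns of the inverse of the matrix with rows $h_i^T$, so that $\sum_i a_iy_i=x$. The transmitter forms
\[
w_i=u_i-a_iy_i,\qquad\text{which satisfy}\qquad w_1+w_2+w_3=0 .
\]
User $i$ recovers $u_i$ once it learns $w_i$. The four slots leave twelve scalar triples, each summing to zero.

\emph{Phase two: Splitting the demands into pairs (3 slots).} Each slot handles four triples. User $i$ then wants $s_i,t_i\in\mathbb{C}^2$, where $\sum_i s_i=\sum_i t_i=0$. Send $x=s_1-t_3$ on two antennas. All users report, and the transmitter forms two symbols for each pair of users:
\[
\begin{array}{c|ll}
\text{users }1,3 & h_1^Tt_3 & h_3^Ts_1\\
\text{users }1,2 & h_1^Tt_2 & h_2^T(s_1+t_1)\\
\text{users }2,3 & h_3^Ts_2 & h_2^T(s_3+t_3)
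\end{array}
\]
Each user can decode from its own output and its four symbols:
\begin{itemize}
\item User 1 finds $s_1$ from $h_3^Ts_1$ and $h_1^Ts_1=y_1+h_1^Tt_3$. It then knows $h_2^Tt_1$ and $h_1^Tt_1=-h_1^Tt_2-h_1^Tt_3$, which give $t_1$.
\item User 2 finds $t_2$ from $h_1^Tt_2$ and $h_2^Tt_2=y_2-h_2^T(s_1+t_1)$. It finds $s_2$ from $h_3^Ts_2$ and $h_2^Ts_2=-y_2-h_2^T(s_3+t_3)$.
\item User 3 finds $t_3$ from $h_1^Tt_3$ and $h_3^Tt_3=h_3^Ts_1-y_3$. It then knows $h_2^Ts_3$ and $h_3^Ts_3=-h_3^Ts_1-h_3^Ts_2$, which give $s_3$.
\end{itemize}

\emph{Phases three and four: Serving the pairs (9 and 6 slots).} The $18$ pair symbols are delivered, six at a time, by the last two phases of MAT. For each pair, send its two symbols on two antennas. The remaining user $i$ overhears a combination $o_i$ and is the only one to report. Then send $o_1+o_2$ and $o_2+o_3$ on one antenna, without feedback. Every user learns $o_1,o_2,o_3$, and so has two equations for the symbols of each pair to which it belongs.

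\begin{lemma}\label{lem:scheme}
For three users and any delay, this scheme achieves $\DoF=\frac{18}{11}$ with $\FB=\frac{21}{11N}$.
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:quant}. In units of $\log P$ bits, the first three phases cost $4\cdot3\cdot2=24$, $3\cdot3=9$ and $9$. The total is $42$ per $22$ blocks.
\end{IEEEproof}

The next lemma shows that less feedback must cost DoF.

\begin{lemma}\label{lem:conv3}
For three users with completely stale blockwise feedback, every scheme satisfies
\[
N\cdot\FB\ge\frac{21}{11}-25\Big(\frac{18}{11}-\DoF\Big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:three}.
\end{IEEEproof}

\begin{theorem}\label{thm:3}
For three users and $\ell\ge6$,
\[
\net(3)=\frac{18}{11}+\frac{15\ell-66}{11N}.
\]
For $\ell=0$ and $N\ge25$, the optimal net DoF over all schemes with blockwise feedback is
\[
\frac{18}{11}-\frac{21}{11N}.
\]
\end{theorem}
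\begin{IEEEproof}
The first claim is Theorem~\ref{thm:K} with $K=3$. For the second, put $\Delta=\frac{18}{11}-\DoF$, which is nonnegative by Theorem~\ref{thm:MAT}. Lemma~\ref{lem:conv3} gives
$\DoF-\FB\le\frac{18}{11}-\frac{21}{11N}-(1-\frac{25}{N})\Delta$,
and Lemma~\ref{lem:scheme} attains the stated value.
\end{IEEEproof}

\subsection{General $K$ User Case}

The following converse holds for every delay and for arbitrary feedback.

\begin{theorem}\label{thm:K}
For all $K$, $N$ and $\Nfd$,
\begin{equation}\label{eq:upper}
\net(K)\le D_K+\frac KN\sum_{k=2}^K\Big(\frac{\ell}{k\eta_K}-1\Big)^+ .
\end{equation}
If $\ell\ge K\eta_K$, this bound coincides with \eqref{eq:matzf}, so that
\[
\net(K)=K-\frac{(K-D_K)\Nfd+K(K-1)}{N}.
\]
Moreover, for every $\ell\ge1$, a scheme that attains the largest possible DoF, $D_K+(K-D_K)\ell/N$, has $\FB\ge K(K-1)/N$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:K}.
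\end{IEEEproof}

Thus the $(K-1)\log P$ bits per user that suffice for ZF are needed by every scheme of maximal DoF. For $\ell=0$, the bound \eqref{eq:upper} charges nothing for feedback. The next theorem covers that case.

\begin{theorem}\label{thm:stale}
Let $\ell=0$ and $N_K=\frac12\big(K-1+K(K+1)\eta_K\big)$. Every scheme satisfies
\begin{equation}\label{eq:stale}
N\cdot\FB\ge\frac{K-1}{2}D_K-N_K\,(D_K-\DoF).
\end{equation}
Consequently, for $N\ge N_K$,
\[
D_K-\frac{c_K}{N}\le\net(K)\le D_K-\frac{(K-1)D_K}{2N}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:stale}.
\end{IEEEproof}

The two penalties agree for $K=2$, where $N_2=5$. In general their ratio is less than $2\eta_K$.

\subsection{Many Users and Short Coherence Times}

The bounds above grow with $K$ when $N$ is fixed. To remove this growth we use a statement from harmonic analysis. For a function $\Phi$ on $\mathbb{R}^{d+1}$, let $\Phi^*_\delta(\omega)$ be the supremum of the averages of $|\Phi|$ over tubes of unit length, radius $\delta$ and direction $\omega$. The \emph{Kakeya maximal inequality} states that, for all $\epsilon>0$ and $0<\delta<1$,
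\begin{equation}\label{eq:KM}
\|\Phi^*_\delta\|_{L^{d+1}(S^d)}\le C_{d,\epsilon}\,\delta^{-\epsilon}\,\|\Phi\|_{L^{d+1}(\mathbb{R}^{d+1})}.
\end{equation}
It is known to follow from the local smoothing conjecture for the wave equation, by way of the Bochner--Riesz and restriction conjectures (see \cite{Tao}). A proof of local smoothing in all dimensions has been announced by OpenAI \cite{OAI}; see also \cite{Wang}. Since that manuscript is recent, we keep \eqref{eq:KM} as a hypothesis.

\begin{theorem}\label{thm:kakeya}
Assume \eqref{eq:KM} for $d=2N$. Then $\net(K)\le N+\frac12$ for all $K$ and $\Nfd$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:kakeya}.
\end{IEEEproof}

If $\Nfd\le N/2$, then ZF to $\min(K,\lceil\ell/2\rceil)$ users achieves at least $\min(K,N)/16$, by \eqref{eq:xaj}. Under the same hypothesis, the optimal net DoF is therefore of order $\min(K,N)$ throughout this range. For any delay, \eqref{eq:mat} with $\min(K,\lceil N/(2\eta_N)\rceil)$ users comes within a factor $O(\eta_N^2)$ of the upper bound.

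\subsection{Design Guidelines}

Once a report arrives $K\eta_K$ slots before its block ends, the system should both predict and observe, and no cheaper report improves the net DoF. In the LTE example of \cite{XAJ}, where $\Nfd=1680$, this settles all $N\ge1689$ for four users. For two users, only $N\le4$ and $N=1681,1682$ remain undetermined. For three users with blockwise feedback, only $N\le24$ and $1681\le N\le1685$ remain. Table~\ref{tab} compares the feedback penalties in the completely stale case.

\begin{table}[h]
\centering
\caption{The penalty $N\,(D_K-\text{net DoF})$ for completely stale feedback}
\label{tab}
\begin{tabular}{c|c|c|c|l}
\hline
$K$ & MAT as in \cite{XAJ} & MAT as in \eqref{eq:mat} & New scheme & Lower bound\\
\hline
2 & $2/3$ & $2/3$ & -- & $2/3$ \ ($N\ge5$)\\
3 & $30/11$ & $27/11$ & $21/11$ & $21/11$ \ ($N\ge25$, blockwise)\\
4 & $156/25$ & $136/25$ & -- & $72/25$ \ ($N\ge23$)\\
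\hline
\end{tabular}
\end{table}

\appendices

\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}

Fix $\theta>0$. Choose a compact set of channel realizations, of probability at least $1-\theta$, on which the following are bounded away from zero: the first channel coordinates, the denominators of the precoders, and the determinants used in decoding. Scale each reported vector to have first coordinate one. Quantize its other $m-1$ coordinates on a bounded grid of spacing $P^{-1/2}$, with one extra word for overflow. This takes $(m-1)\log P+O(1)$ bits.

Run the scheme on the quantized vectors, with Gaussian symbols whose power is a small constant times $P$. Abandon a run if there is an overflow or a coefficient exceeds a fixed bound. Call the run good for a receiver if it is not abandoned, and that receiver's channels and decoding coefficients are also within fixed bounds. The receiver knows whether this holds. For suitable bounds and large $P$, it holds with probability at least $1-\theta$.

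In a good run, the outputs differ from the noiseless outputs of the quantized channels by terms of bounded variance. Each symbol is therefore estimated with bounded mean-square error. Coding across independent runs gives $(1-\theta)\log P-O(1)$ bits per symbol. Finally, let $\theta\to0$ slowly as $P\to\infty$.

\section{Conventions and Twin Receivers}\label{app:tools}

Fix a scheme with finite $\FB$. Let $\rd{\cdot}$ round each real coordinate to the nearest integer. The \emph{output} of a vector $v$ in block $b$ is $\rd{v^TX_b}$, and $Y_{i,b}$ is the output of $h_{i,b}$. We write $Y_i$ for the whole sequence, $Y_i^{<b}$ for the blocks before $b$, and $Y_i^J$ for a set $J$ of slots. Also, $Y_{[k]}=(Y_1,\dots,Y_k)$ and $Y_{2:k}=(Y_2,\dots,Y_k)$.

The symbols $\sH$ and $\sI$ denote entropy and mutual information computed for fixed values of all channel vectors, including auxiliary ones. They are then averaged over those values and over the $K!$ labelings of the users, and divided by $nN\log P$. The other normalized quantities below are also averaged over labelings. Plain $H$, $h$ and $I$ have their usual meanings. We drop errors whose sum over $b$ vanishes as $n\to\infty$ and then $P\to\infty$, and we pass to subsequences along which the normalized quantities converge. Four standard facts are used throughout.

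\emph{(F1) Rounding.} Let $v=\sum_m\lambda_mv_m$. Given the outputs of the $v_m$, each entry of $v^TX_b$ lies in a known disc of radius $\sum_m|\lambda_m|$. On $s$ slots, the output of $v$ thus has conditional entropy at most $2s\log(1+\sum_m|\lambda_m|)+O(s)$ bits. If this logarithm has bounded mean, we say that the outputs of the $v_m$ \emph{determine} that of $v$. This applies to the Gram--Schmidt process on independent Gaussian vectors, and to its inverse.

\emph{(F2) Power.} One output sequence, restricted to a fraction $\theta$ of the slots, has $\sH\le\theta$. This follows from $|h^Tx|\le\|h\|\|x\|$, the power constraint and Jensen's inequality.

\emph{(F3) Decoding.} We have $\sH(W_i|Y_i)=0$. Indeed, $y_i-Y_i$ is noise plus a bounded term, so $y_i$ tells at most $O(nN)$ bits about $W_i$ beyond $Y_i$. Now apply Fano's inequality.

\emph{(F4) Switching.} For any sequences $A,B$ and any variable $C$,
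\[
\sH(B|C)-\sH(A|C)=\sum_b\big[\sH(B_b|C,A^{<b},B^{>b})-\sH(A_b|C,A^{<b},B^{>b})\big].
\]
This is the identity of Csisz\'ar and K\"orner \cite{CK}, obtained by telescoping $\sH(A^{<b},B^{\ge b}|C)$. It is used for alternating CSIT in \cite{RHC}.

Put $r=\DoF/K$ and
\[
f_k=\sH(Y_{[k]}|W_{[k]}),\qquad g_k=\sH(Y_{[k+1]}|W_{[k]}),\qquad \varepsilon_k=\frac{k+1}{k}f_k-g_k .
\]
By (F3), $g_k=r+f_{k+1}$ for $0\le k<K$. Also $f_K=0$ and $g_0\le1$. Dividing by $k+1$ and summing gives
\begin{equation}\label{eq:chain}
\eta_Kr\le1-\sum_{k=1}^{K-1}\frac{\varepsilon_k}{k+1}.
\end{equation}

\begin{lemma}\label{lem:sym}
Let $J$ be the stale or the current part of a block. Let $V$ consist of messages and of outputs preceding $J$, and be symmetric in the users $1,\dots,k$. Then
\[
\sH(Y_1^J|Y_{2:k}^J,V)\le\tfrac1k\,\sH(Y_{[k]}^J|V).
\]
If $J$ is the stale part, the left side equals $\sH(Y_{k+1}^J|Y_{2:k}^J,V)$.
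\end{lemma}
\begin{IEEEproof}
Each of the $k$ terms in the chain rule for $\sH(Y_{[k]}^J|V)$ is at least the left side, by the average over labelings. If $J$ is stale, then $V$ and the input on $J$ depend only on the messages and the channels of earlier blocks. The channel vectors of the present block can therefore be permuted.
\end{IEEEproof}

For $\ell=0$, summing this lemma over the blocks shows that
\begin{equation}\label{eq:ratio}
\sH(Y_S,Y_j|C)\le\Big(1+\frac1{|S|}\Big)\sH(Y_S|C)
\end{equation}
whenever $j\notin S$ and $C$ is a set of messages containing $W_S$. In particular, $\varepsilon_k\ge0$ when $\ell=0$.

The next lemma converts feedback bits into distances.

\begin{lemma}\label{lem:ball}
Let $\Gamma$ be a standard complex Gaussian vector. Let a unit vector $v$ and a scalar $c$ be functions of a random variable $\cG$. For $0<\lambda<1$,
\[
\lambda\,\E\log^+|v^T\Gamma-c|^{-2}\le I(\Gamma;\cG)+\log\Big(1+\frac1{1-\lambda}\Big).
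\]
\end{lemma}
\begin{IEEEproof}
If $\Gamma$ were independent of $\cG$, the density of $v^T\Gamma$ would be at most $1/\pi$. The mean of $\max(1,|v^T\Gamma-c|^{-2\lambda})$ would then be at most $1+1/(1-\lambda)$. Apply the Donsker--Varadhan inequality to the joint law and the product law.
\end{IEEEproof}

We now construct the twins. In block $b$, apply Gram--Schmidt to $h_{2,b},\dots,h_{K,b}$ to get $e_1,\dots,e_{K-1}$, and complete the basis with $e_K$. Write $h_{1,b}=\sum_m\gamma_me_m$. The $\gamma_m$ are i.i.d.\ $\mathcal{CN}(0,1)$, independent of the other users' channels and of $h_1^{<b}$. Let $\cG_{k,b}$ consist of $U_1$, $h_1^{<b}$, all channels of the other users, and $\gamma_{k+1},\dots,\gamma_K$. The \emph{twin at level $k$} is a conditionally independent copy $h'=\sum_m\gamma'_me_m$ of $h_{1,b}$ given $\cG_{k,b}$. Define
\[
\alpha_k=\frac1{n\log P}\sum_b\E\log^+|\gamma_k-\gamma_k'|^{-2},\qquad
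q_k=\frac1{n\log P}\sum_bI(\gamma_k;\cG_{k,b}).
\]
Adding $h'$ to $\cG_{k,b}$ does not change this mutual information. Hence Lemma~\ref{lem:ball}, with $\lambda\to1$ after $P\to\infty$, gives $\alpha_k\le q_k$. By the chain rule over $k$ and $b$, the mutual informations add up to $I(h_{1,1},\dots,h_{1,n};U_1)\le H(U_1)$. Therefore
\begin{equation}\label{eq:budget}
\alpha_k\le q_k,\qquad \sum_{k=1}^Kq_k\le\frac{N\cdot\FB}{K}.
\end{equation}

\begin{lemma}\label{lem:twin}
Let $1\le k<K$. For each $b$, let $J=J_b$ be a set of $s$ slots of block $b$. Let $\Omega_b$ consist of messages and of outputs, in any slots, of vectors that are functions of $\cG_{k,b}$. Then
\[
\sum_b\sH(Y_{k+1}^{J}|Y_{[k]}^{J},\Omega_b)\le\sum_b\sH(Y_1^{J}|Y_{2:k}^{J},\Omega_b)+\frac sN\,\alpha_k .
\]
If the feedback is blockwise, $\Omega_b$ may also contain $Y_1^{>b}$.
\end{lemma}
\begin{IEEEproof}
Let $Y'$ be the output of the twin on $J$. We have $h'-h_{1,b}=\sum_{m\le k}(\gamma'_m-\gamma_m)e_m$. So $h_{k+1,b}$ is a combination of $h',h_{1,b},\dots,h_{k,b}$ with coefficients at most $C/\min(1,|\gamma_k-\gamma'_k|)$, where $\log(1+C)$ has bounded mean. By (F1),
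\[
\sum_b\sH(Y_{k+1}^J|Y_{[k]}^J,\Omega_b)\le\sum_b\sH(Y'|Y_{2:k}^J,\Omega_b)+\frac sN\,\alpha_k .
\]
All feedback is a function of $\cG_{k,b}$. Thus the entire input sequence, $Y_{2:k}$ and $\Omega_b$ are functions of $\cG_{k,b}$ and the messages. Given $\cG_{k,b}$, the vectors $h'$ and $h_{1,b}$ have the same law, so $Y'$ may be replaced by $Y_1^J$. With blockwise feedback, this remains true after conditioning also on $h_1^{>b}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:K}}\label{app:K}

Fix $k$, and let $J$ run over the stale and current parts of all blocks. Let $V_J$ consist of $W_{[k]}$ and the outputs of users $1,\dots,k$ before $J$. Let $V_J^+$ contain in addition those of user $k+1$. The chain rule gives
\[
f_k=\sum_J\sH(Y_{[k]}^J|V_J),\qquad
g_k\le f_k+\sum_J\sH(Y_{k+1}^J|Y_{[k]}^J,V_J^+).
\]
For a stale $J$, the last summand is at most $\frac1k\sH(Y_{[k]}^J|V_J)$, by Lemma~\ref{lem:sym}.

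Now let $J$ be the current part of block $b$. Form $\Omega_b$ from $V_J^+$ by replacing user 1's output on the stale part of this block with the output of $\sum_{m>k}\gamma_me_m$. Given the outputs of users $2,\dots,k+1$, each of these two outputs determines the other. So the replacement is negligible, and $\Omega_b$ is allowed in Lemma~\ref{lem:twin}. Summing over the current parts,
\begin{align*}
\sum_J\sH(Y_{k+1}^J|Y_{[k]}^J,V_J^+)
&\by{a}{\le}\sum_J\sH(Y_1^J|Y_{2:k}^J,V_J)+\frac\ell N\,\alpha_k\\
&\by{b}{\le}\frac1k\sum_J\sH(Y_{[k]}^J|V_J)+\frac\ell N\,\alpha_k,
\end{align*}
where $(a)$ is Lemma~\ref{lem:twin} followed by removal of conditioning, and $(b)$ is Lemma~\ref{lem:sym}. By (F2), the same sum is also at most $\ell/N$. Hence $-\varepsilon_k\le\frac\ell N\min(\alpha_k,1)$, and \eqref{eq:chain} and \eqref{eq:budget} give
\[
\DoF\le D_K\Big(1+\frac\ell N\sum_{k=1}^{K-1}\frac{\min(\alpha_k,1)}{k+1}\Big),
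\qquad
\FB\ge\frac KN\sum_{k=1}^{K-1}\alpha_k .
\]
Subtracting and maximizing over each $\alpha_k\ge0$ proves \eqref{eq:upper}. If $\ell\ge K\eta_K$, every bracket in \eqref{eq:upper} is nonnegative, and the sum evaluates to \eqref{eq:matzf}. Finally, if $\ell\ge1$, the largest DoF forces $\alpha_k\ge1$ for all $k<K$.

\section{Proof of Theorem~\ref{thm:stale}}\label{app:stale}

For $1\le k<K$, put
\[
p_k=\sH(Y_{2:k+1}|W_{[k]}),\qquad \Omega_b=(W_{[k]},Y_{2:k},Y_1^{<b},Y_{k+1}^{>b}).
\]
First,
\[
\sum_b\sH(Y_{1,b}|\Omega_b)\by{a}{=}\sum_b\sH(Y_{k+1,b}|\Omega_b)-(p_k-f_k)\by{b}{\le}\frac{f_k}{k}+f_k-p_k .
\]
Here $(a)$ is (F4). In $(b)$ we keep only $W_{[k]}$, $Y_{[k]}^{<b}$ and block $b$ of $Y_{2:k}$ in the conditioning, and apply Lemma~\ref{lem:sym}. Second, the chain rule in reverse time gives
\[
\sum_b\sH(Y_{k+1,b}|Y_{1,b},\Omega_b)\ge\sH(Y_{k+1}|Y_{[k]},W_{[k]})=g_k-f_k .
\]
Lemma~\ref{lem:twin} with $s=N$ now yields
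\begin{equation}\label{eq:alpha}
\alpha_k\ge p_k-f_k-\varepsilon_k .
\end{equation}

By (F3), $p_k=r+\sH(Y_{2:k+1}|W_{[k+1]})$. So $p_{K-1}=r$, and \eqref{eq:ratio} gives $p_k\ge r+\frac k{k+1}p_{k+1}$ for $k<K-1$. The definition of $\varepsilon_k$ gives $\frac{f_k}k=\frac{r+\varepsilon_k+f_{k+1}}{k+1}$. Iterating both relations,
\[
\frac{p_k}{k}\ge\sum_{m=k}^{K-1}\frac rm,\qquad
\frac{f_k}{k}=\sum_{m=k}^{K-1}\frac{r+\varepsilon_m}{m+1}.
\]
Substitute these in \eqref{eq:alpha} and sum over $k$. With $\Delta=D_K-\DoF$,
\[
\sum_{k=1}^{K-1}\alpha_k\ge\frac{K-1}{2}\,r-\sum_{m=1}^{K-1}\frac{m+2}{2}\,\varepsilon_m
\ge\frac{K-1}{2}\,r-\frac{(K+1)\eta_K}{2}\,\Delta .
\]
The last step uses $\varepsilon_m\ge0$, the bound $(m+1)(m+2)\le K(K+1)$, and $\sum_m\frac{\varepsilon_m}{m+1}\le\eta_K\Delta/K$ from \eqref{eq:chain}. Multiplying by $K$ and using \eqref{eq:budget} proves \eqref{eq:stale}. Hence
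\[
\DoF-\FB\le D_K-\frac{(K-1)D_K}{2N}-\Big(1-\frac{N_K}N\Big)\Delta .
\]
Since $\Delta\ge0$, the upper bound follows. The lower bound is \eqref{eq:mat}.

\section{Proof of Lemma~\ref{lem:conv3}}\label{app:three}

The idea is to split user 1's output into a coarse part and a fine part, at a resolution set by user 2's feedback. Put $\mu=g_2-f_2=r-f_2$.

Let $h'_{2,b}$ be a conditionally independent copy of $h_{2,b}$ given $U_2$, with output $Y'_{2,b}$. Define
\[
\rho_b=\min\big(1,\|h_{2,b}\times h'_{2,b}\|\big),\qquad
T_b=\rd{\rho_bY_{1,b}},\qquad
\beta=\frac1{n\log P}\sum_b\E\log\rho_b^{-2}.
\]
Thus the coarse part $T_b$ is a function of $Y_{1,b}$.

\emph{Step 1: The feedback budget.} By the average over labelings, $\beta$ is unchanged if it is defined with user 1 in place of user 2. In the basis $e_1,e_2,e_3$, the cross product then has norm at least $|\gamma_2\gamma'_3-\gamma_3\gamma'_2|$. Apply Lemma~\ref{lem:ball} with $\Gamma=(\gamma_2,\gamma_3)$, $c=0$, and $v$ proportional to $(\gamma'_3,-\gamma'_2)$. Take $\cG$ to consist of $\cG_{3,b}$ and the copy. The logarithm of the norm of $(\gamma'_2,\gamma'_3)$ has bounded absolute mean, so $\beta\le q_2+q_3$. By \eqref{eq:budget},
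\begin{equation}\label{eq:s1}
\alpha_1+\beta\le\frac{N\cdot\FB}{3}.
\end{equation}

\emph{Step 2: Any pair containing user 2 can predict the coarse part.} Let $\{i,j\}=\{1,3\}$, in either order, and put $V_b=(W_2,W_i,Y_2^{<b},Y_i^{<b})$. We claim that
\begin{equation}\label{eq:s2}
\sum_b\sH(T_b|V_b)\le2\varepsilon_2 .
\end{equation}
Let $\Omega_b=(W_2,W_i,Y_i,Y_2^{<b},Y_j^{>b})$, which contains $V_b$. By (F3), $\sH(Y_i,Y_j|W_2,W_i)=r$. So (F4) and the chain rule in reverse time give, respectively,
\begin{align}
\sum_b\sH(Y_{2,b}|\Omega_b)&=\sum_b\sH(Y_{j,b}|\Omega_b)-\mu\le\sum_b\sH(Y_{j,b}|Y_{i,b},V_b)-\mu,\label{eq:s2a}\\
\sum_b\sH(Y_{j,b}|Y_{2,b},\Omega_b)&\ge\sH(Y_j|Y_2,Y_i,W_2,W_i)=\mu .\label{eq:s2b}
\end{align}

Put $\tilde T_b=\rd{\rho_bY_{j,b}}$. The vector $h_{i,b}$ is independent of $(h_{2,b},h'_{2,b})$. Hence the determinant of these three vectors is $\|h_{2,b}\times h'_{2,b}\|$ times a $\mathcal{CN}(0,1)$ variable. By Cramer's rule and (F1), the outputs $Y_{i,b},Y_{2,b},Y'_{2,b}$ determine $\tilde T_b$. Exchanging $h_{2,b}$ with its copy, as in Lemma~\ref{lem:twin}, we get
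\begin{equation}\label{eq:s2c}
\sH(\tilde T_b|Y_{2,b},\Omega_b)\le\sH(Y'_{2,b}|\Omega_b)=\sH(Y_{2,b}|\Omega_b).
\end{equation}
Therefore
\begin{align*}
\sum_b\sH(T_b|V_b)&\by{a}{=}\sum_b\sH(\tilde T_b|V_b)\\
&\by{b}{\le}\sum_b\big[\sI(Y_{j,b};Y_{2,b},\Omega_b|V_b)+\sH(\tilde T_b|Y_{2,b},\Omega_b)\big]\\
&\by{c}{\le}\sum_b\big[\sH(Y_{j,b}|V_b)+\sH(Y_{j,b}|Y_{i,b},V_b)\big]-2\mu\\
&\by{d}{=}f_2-2\mu=2\varepsilon_2,
\end{align*}
where

$(a)$ holds because $h_{1,b}$ and $h_{3,b}$ are i.i.d.\ and independent of $(\rho_b,X_b)$ and the earlier blocks;

$(b)$ holds because $\tilde T_b$ is a function of $Y_{j,b}$;

$(c)$ follows from \eqref{eq:s2a}--\eqref{eq:s2c};

$(d)$ follows by permuting the channels of block $b$, which turns the bracket into $\sH(Y_{2,b},Y_{i,b}|V_b)$.

\emph{Step 3: The fine part carries little interference.} Given $T_b$, each entry of $Y_{1,b}$ has $O(\rho_b^{-2})$ possible values, so $\sH(Y_1|T)\le\beta$. By \eqref{eq:s2} with $i=3$,
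\[
\sH(W_1|T)\ge\sH(W_1|Y_2,Y_3,W_2,W_3)-\sH(T|Y_2,Y_3,W_2,W_3)\ge\mu-2\varepsilon_2 .
\]
Since user 1 decodes $W_1$,
\begin{equation}\label{eq:s3}
\sH(Y_1|T,W_1)=\sH(Y_1|T)-\sH(W_1|T)\le\beta-\mu+2\varepsilon_2 .
\end{equation}

\emph{Step 4: User 2's future reveals the coarse part.} Let $\Lambda_b=(W_1,Y_1^{<b},Y_2^{>b})$. Then
\[
\sH(T_b|\Lambda_b)\le\sH(T_b|W_1,W_2,Y_1^{<b},Y_2)+\sI(Y_{1,b};W_2|W_1,Y_1^{<b},Y_2)+\sI(Y_{1,b};Y_2^{\le b}|\Lambda_b).
\]
Sum over $b$. The first terms contribute at most $2\varepsilon_2$, by \eqref{eq:s2} with $i=1$. The second contribute at most $\sH(W_2|Y_2)=0$. The third contribute
\[
\sum_b\sH(Y_{1,b}|\Lambda_b)-\sH(Y_1|Y_2,W_1)
\by{a}{=}\sum_b\sH(Y_{2,b}|\Lambda_b)+f_1-g_1
\by{b}{\le}2f_1-g_1=\varepsilon_1,
\]
where $(a)$ is (F4), and $(b)$ drops $Y_2^{>b}$ and uses Lemma~\ref{lem:sym}. Thus
\begin{equation}\label{eq:s4}
\sum_b\sH(T_b|\Lambda_b)\le\varepsilon_1+2\varepsilon_2 .
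\end{equation}

\emph{Step 5: Conclusion.} Let $\Lambda_b^+=(\Lambda_b,Y_1^{>b})$. Each $T_b$ is a function of $Y_{1,b}$, so \eqref{eq:s3} and \eqref{eq:s4} give
\[
\sum_b\sH(Y_{1,b}|\Lambda_b^+)\le\sum_b\sH(T_b|\Lambda_b)+\sum_b\sH(Y_{1,b}|W_1,Y_1^{<b},T)
\le\beta-\mu+\varepsilon_1+4\varepsilon_2 .
\]
The chain rule in reverse time gives $\sum_b\sH(Y_{2,b}|Y_{1,b},\Lambda_b^+)=g_1-f_1$. The feedback is blockwise, so Lemma~\ref{lem:twin} applies to $\Lambda_b^+$ with $k=1$, and
\[
\alpha_1+\beta\ge g_1-f_1+\mu-\varepsilon_1-4\varepsilon_2 .
\]
Here $g_1-f_1+\mu=2r-f_1=3r-g_0\ge\DoF-1$. Put $\Delta=\frac{18}{11}-\DoF$. By \eqref{eq:chain}, $11\Delta\ge9\varepsilon_1+6\varepsilon_2$, and so $3\varepsilon_1+12\varepsilon_2\le22\Delta$. With \eqref{eq:s1}, we conclude that
\[
N\cdot\FB\ge3\Big(\frac7{11}-\Delta\Big)-22\Delta=\frac{21}{11}-25\Delta .
\]

\section{Proof of Theorem~\ref{thm:kakeya}}\label{app:kakeya}

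We first put \eqref{eq:KM} in entropy form. Entropy formulations of the arithmetic Kakeya problem are discussed in \cite{GR}.

\begin{lemma}\label{lem:ent}
Assume \eqref{eq:KM}. Let $a,v$ be random vectors in $\mathbb{R}^d$. Let $t$ be a real random variable with a density, independent of $(a,v)$. For every $\epsilon>0$,
\[
H(\rd v)\le H(\rd{a+tv}\,|\,t)+d\big[H(\lfloor t\rfloor)-h(t)\big]+\epsilon\,\E\log(2+\|v\|)+C_{d,\epsilon}.
\]
\end{lemma}
\begin{IEEEproof}
Suppose first that $t\in[0,1]$, with density $\varphi$, and that $\|v\|\le L$ for some large $L$. Put $\delta=1/L$, let $p(\cdot|t)$ be the law of $\rd{a+tv}$ given $t$, and define
\[
\Phi(t,x)=\big[\varphi(t)\,p(\rd{Lx}\,|\,t)\big]^{1/(d+1)},\qquad\text{so that}\qquad\|\Phi\|_{d+1}^{d+1}=\delta^d .
\]
For a possible value $w$ of $\rd v$, let $M(w)$ be the supremum of $\int_0^1\Phi(t,\delta(a_0+tv_0))\,dt$ over all $a_0,v_0$ with $\rd{v_0}=w$.

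For fixed $t$, the function $\Phi$ is constant on cubes of side $\delta$. Let $\omega$ be within $\delta$ of the direction of $(1,\delta w)$. The cubes met by such a segment lie in $O(1)$ tubes of direction $\omega$ and radius $O(\delta)$. Hence $M(w)\le C\,\Phi^*_{C\delta}(\omega)$. These caps of directions have measure of order $\delta^d$ and bounded overlap, so \eqref{eq:KM} gives $\sum_wM(w)^{d+1}\le C_{d,\epsilon}L^\epsilon$. Therefore
\begin{align*}
H(\rd v)&\by{a}{\le}\epsilon\log L+O(1)-(d+1)\,\E\log M(\rd v)\\
&\by{b}{\le}\epsilon\log L+O(1)-(d+1)\,\E\log\frac{\Phi(t,\delta(a+tv))}{\varphi(t)}\\
&=\epsilon\log L+O(1)+H(\rd{a+tv}\,|\,t)-d\,h(t),
\end{align*}
where $(a)$ is Gibbs' inequality and $(b)$ is Jensen's inequality in $t$.

In general, condition on $\lfloor t\rfloor$ and absorb $\lfloor t\rfloor v$ into $a$. Condition also on $j=\lceil\log(2+\|v\|)\rceil$, whose entropy is at most $\epsilon\,\E j+C_\epsilon$. Then rename $\epsilon$.
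\end{IEEEproof}

In the rest of this proof we do not average over labelings. Add unused antennas, if necessary, so that there are at least $2N$. Introduce $2N$ virtual receivers that send no feedback, with independent Gaussian channels $\tilde h_m$ and outputs $G_m$. In each block, now let $e_1,e_2,\dots$ be the Gram--Schmidt basis of $\tilde h_1,\dots,\tilde h_{2N}$, completed if necessary. For user $i$, write $h_{i,b}=\sum_m\gamma_me_m$ and put
\[
\kappa_{i,m}=\frac1{n\log P}\sum_bI(\gamma_m;U_i\,|\,\gamma_{>m},h_i^{<b},\tilde h),
\]
where $\tilde h$ denotes all the virtual channels. The chain rule gives $\sum_{i,m}\kappa_{i,m}\le N\cdot\FB$.

We claim that, for any set $C$ of messages,
\begin{equation}\label{eq:virt}
0\le\sH(G_{[m]}|C)-\sH(G_{[m-1]},Y_i|C)\le2\kappa_{i,m}.
\end{equation}
By (F4), the middle expression equals $\sum_b[\sH(G_{m,b}|\Omega_b)-\sH(Y_{i,b}|\Omega_b)]$, where $\Omega_b=(C,G_{[m-1]},Y_i^{<b},G_m^{>b})$.

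For the upper bound, identify $\mathbb{C}^N$ with $\mathbb{R}^{2N}$ and take
\[
v=e_m^TX_b,\qquad t=\operatorname{Re}\gamma_m,\qquad a=\Big(\sum_{j\ge m}\gamma_je_j-te_m\Big)^TX_b .
\]
Given $\Omega_b$, the variables $G_{m,b}$ and $\rd v$ determine each other, as do $Y_{i,b}$ and $\rd{a+tv}$. Let $\cG$ consist of all feedback, $\tilde h$, $h_i^{<b}$, $\gamma_{>m}$ and $\operatorname{Im}\gamma_m$. Then $(a,v,\Omega_b)$ is a function of $\cG$ and the messages, so it is independent of $t$ given $\cG$. Since $t$ is Gaussian,
\[
H(\lfloor t\rfloor\,|\,\cG)-h(t|\cG)\le I(t;\cG)+O(1)\le I(\gamma_m;U_i\,|\,\gamma_{>m},h_i^{<b},\tilde h)+O(1).
\]
Apply Lemma~\ref{lem:ent} with $d=2N$, conditionally on $\cG$ and $\Omega_b$. After summing and normalizing, the power constraint gives the bound $2\kappa_{i,m}+O(\epsilon)$. Let $\epsilon\to0$.

For the lower bound, let $u=h_{i,b}/\|h_{i,b}\|$ and $t=\operatorname{Re}\langle\tilde h_{m,b},u\rangle$. Take $v=u^TX_b$ and $a=(\tilde h_{m,b}-tu)^TX_b$. Then $\rd{a+tv}=G_{m,b}$, while $\rd v$ determines $Y_{i,b}$. The variable $t$ is Gaussian, and it is independent of $\tilde h_{m,b}-tu$, all other channels and the messages jointly. Lemma~\ref{lem:ent} therefore gives $\sH(Y_{i,b}|\Omega_b)\le\sH(G_{m,b}|\Omega_b)$ up to negligible terms. This proves \eqref{eq:virt}.

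Now use (F3), and apply \eqref{eq:virt} with $C=W_{[i-1]}$ and with $C=W_{[i]}$:
\[
\sH(W_i)\le\sI(W_i;G_{[m-1]},Y_i|W_{[i-1]})\le\sI(W_i;G_{[m]}|W_{[i-1]})+2\kappa_{i,m}.
\]
Summing over $i$ and using (F2) gives $\DoF\le m+2\sum_i\kappa_{i,m}$. Averaging over $m=1,\dots,2N$ gives $\DoF\le N+\frac12+\FB$.

\end{document}
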